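\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{\Large\bf A short proof of the $(3,1)^*$-choosability of planar graphs
without adjacent short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $(k,d)^*$-choosable if, whenever each vertex is given a list of at
least $k$ colors, the vertices can be colored from their lists so that none of
them shares its color with more than $d$ neighbors. Chen and Raspaud proved that
a planar graph is $(3,1)^*$-choosable if none of its $4$-cycles shares an edge
with a $3$-cycle or with another $4$-cycle. We give a short, self-contained
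proof of their theorem. In a minimal counterexample $G$, we rank each vertex $v$
by the least number of monochromatic edges in a coloring of $G-v$. Two lemmas
about this ranking and two discharging rules then yield a contradiction.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Two cycles are \emph{adjacent} if
they have at least one edge in common.

Let $L$ be a \emph{list assignment} of a graph $G$, that is, a choice of a set
$L(v)$ of colors for every vertex $v$. An \emph{$(L,d)^*$-coloring} of $G$ picks
a color $\pi(v)\in L(v)$ for every $v$, subject to the condition that no vertex
has more than $d$ neighbors of its own color. We call $G$
\emph{$(k,d)^*$-choosable} if such a coloring exists whenever all lists have size
at least $k$. The case $d=0$ is the usual $k$-choosability.

Colorings of this kind, with identical lists, were studied by Cowen, Cowen and
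Woodall \cite{CCW}. The list version is due to \v{S}krekovski \cite{S} and to
Eaton and Hull \cite{EH}, who showed that planar graphs are $(3,2)^*$-choosable.
Planar graphs are also $(4,1)^*$-choosable, by a theorem of Cushing and Kierstead
\cite{CK}, but they need not be $(3,1)^*$-choosable \cite{CCW}. This has led to a
search for sufficient conditions in terms of forbidden cycles. It is enough to
forbid $4$-cycles together with $l$-cycles for a single $l\in\{5,\dots,9\}$; see
Lih et al.\ \cite{LSWZ} for $l\le 7$ and Dong and Xu \cite{DX} for $l\ge 8$. Xu
and Zhang \cite{XZ} asked whether it is enough to forbid adjacent triangles. Chen
and Raspaud \cite{CR} gave the following partial answer.

\begin{theorem}\label{main}
If no $4$-cycle of a planar graph $G$ is adjacent to a $3$-cycle or to another
$4$-cycle, then $G$ is $(3,1)^*$-choosable.
\end{theorem}

The next special case, also obtained by Wang and Xu \cite{WX}, contains the
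results of \cite{LSWZ,DX} quoted above.

\begin{corollary}
Planar graphs with no $4$-cycle are $(3,1)^*$-choosable.
\end{corollary}

The proof of Theorem \ref{main} in \cite{CR} uses seven lemmas on reducible
configurations, and discharging rules that branch into more than a dozen cases.
Our aim is to give a proof with two short lemmas and two rules. It relies on no
earlier result except Euler's formula.

The method grows out of work on sparse graphs. Minimizing the number of
monochromatic edges is an idea of Lov\'asz \cite{L}. Kopreski and Yu \cite{KY},
whose argument is the closest to ours, minimize over colorings that leave one
vertex uncolored and move the uncolored vertex to a neighbor. They use this to
arrange the vertices in layers, and then discharge from each layer to the later
ones. Hendrey and Wood \cite{HW} use a similar vertex ordering for list
colorings, and their theorem implies that graphs of maximum average degree less
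than $4$ are $(3,1)^*$-choosable. Lemma \ref{vertex} below is a form of the
argument of Kopreski and Yu, and its inequality is the one used in \cite{HW}.

The bound of Hendrey and Wood does not give Theorem \ref{main}: the
icosidodecahedron, for example, is planar and $4$-regular and has no $4$-cycle.
The additional ingredient here is Lemma \ref{triangle}, which gains one neighbor
over Lemma \ref{vertex} at the triangles where the discharging needs it. Its
first step, recoloring vertices of a triangle so that they avoid their outside
neighbors, is also used in \cite{CR} to exclude a face with three vertices of
degree $4$.

\section{Notation}

For a plane graph $G$, the sets of vertices, edges and faces are $V(G)$, $E(G)$
and $F(G)$. We write $d(v)$ for the degree of a vertex $v$ and $d(f)$ for the
length of the boundary walk of a face $f$. A \emph{$k$-vertex} or \emph{$k$-face}
is one with $d(\cdot)=k$, and $[xyz]$ denotes a $3$-face with vertices $x,y,z$.
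A face is \emph{short} if $d(f)\le 4$. An edge is \emph{plain} if it lies on no
$3$-face.

In a colored graph, an edge is \emph{monochromatic} if its ends have the same
color, and a vertex is \emph{saturated} if it is an end of a monochromatic edge.
Thus a coloring from the lists is an $(L,1)^*$-coloring exactly when its
monochromatic edges form a matching. If $v$ is uncolored and $u$ is a neighbor of
$v$ whose color belongs to $L(v)$, then to \emph{shift from $u$ to $v$} is to
give this color to $v$ and to uncolor $u$.

\section{Proof of Theorem \ref{main}}

Let $G$ be a counterexample with as few vertices as possible, drawn in the plane.
Fix lists $L(v)$ of size exactly $3$ for which $G$ has no $(L,1)^*$-coloring.
From now on, \emph{coloring} means $(L,1)^*$-coloring. The hypothesis of the
theorem passes to subgraphs, so $G-v$ has a coloring for every vertex $v$. It
follows that $G$ is connected. Its minimum degree is at least $3$, since a vertex
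with at most two neighbors could be given a color that none of them has.

\begin{observation}\label{faces}
\textup{(a)} Short faces are bounded by cycles, and no two short faces share an
edge.

\textup{(b)} If $e$ is the only plain edge at a vertex $v$, then $e$ lies on no
short face.
\end{observation}

\begin{proof}
As the minimum degree is at least $3$, short faces are bounded by cycles, and
distinct ones by distinct cycles. Two adjacent $3$-cycles would contain a
$4$-cycle adjacent to both, so (a) follows from the hypothesis. A $4$-face
through $e$ would contain a second edge at $v$. That edge lies on a $3$-face,
contrary to (a). This proves (b).
\end{proof}

We put weights on the vertices, the $3$-faces and the plain edges. A vertex $v$
has weight $\omega(v)=d(v)-5$, and each $3$-face has weight $1$. A plain edge has
weight $\frac34$ if it lies on a $4$-face, and weight $1$ otherwise.

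Let $n=|V(G)|$ and $m=|E(G)|$, and let $f_i$ be the number of $i$-faces. By
Observation \ref{faces}(a), there are $m-3f_3$ plain edges, and $4f_4$ of them
lie on $4$-faces. Summing the face lengths gives $2m\ge 5|F(G)|-2f_3-f_4$. By
Euler's formula, the total weight is therefore
\begin{equation}\label{total}
\begin{split}
(2m-5n)+f_3+(m-3f_3-f_4)&=3m-5n-2f_3-f_4\\
&\le 5\bigl(m-n-|F(G)|\bigr)=-10.
\end{split}
\end{equation}
We shall move all the weight to the vertices so that each of them ends with a
weight $\omega^*(v)\ge 0$. This will contradict \eqref{total}.

\subsection{Reducible configurations of $G$}

The configurations that we exclude are described by degrees and by the following
ranking of the vertices.

\begin{definition}
The \emph{height} $h(v)$ of a vertex $v$ is the least number of monochromatic
edges in a coloring of $G-v$. A coloring of $G-v$ with exactly $h(v)$
monochromatic edges is \emph{optimal}. We say that $u$ is \emph{lower} than $v$,
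and that $v$ is \emph{higher} than $u$, if $h(u)<h(v)$.
\end{definition}

\begin{lemma}\label{vertex}
Every vertex $v$ has at least $6-d(v)$ lower neighbors. If it has exactly
$6-d(v)$, then in every optimal coloring of $G-v$ the neighbors that are not
lower than $v$ fall into pairs, each pair having a color of $L(v)$ that appears
on no other neighbor of $v$.
\end{lemma}

\begin{proof}
Take any optimal coloring of $G-v$, and suppose that a color $c\in L(v)$ appears
on at most one neighbor of $v$. We cannot extend the coloring by giving $c$ to
$v$, so $c$ appears on a neighbor $u$, and $u$ is saturated. Shifting from $u$ to
$v$ destroys one monochromatic edge and creates none. The result is a coloring of
$G-u$, and so $h(u)<h(v)$.

Now count each lower neighbor of $v$ twice and each other neighbor once. By the
previous paragraph, each of the three colors of $L(v)$ is counted at least twice.
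Hence $d(v)+\ell\ge 6$, where $\ell$ is the number of lower neighbors. If
equality holds, then every neighbor has a color of $L(v)$, and each such color is
counted exactly twice. It therefore appears either on a single lower neighbor, or
on exactly two neighbors, neither of them lower.
\end{proof}

Call a $3$-face $[xyz]$ \emph{special}, with \emph{base} $x$, if
$h(x)<h(y)<h(z)$ and both $y$ and $z$ have degree at most $4$.

\begin{lemma}\label{triangle}
If $x$ is the base of a special face, then at least $7-d(x)$ neighbors of $x$ are
not higher than $x$.
\end{lemma}

\begin{proof}
Let $[xyz]$ be the face, with $h(x)<h(y)<h(z)$, and suppose that the conclusion
fails. By Lemma \ref{vertex}, $x$ has exactly $6-d(x)$ lower neighbors, and all
its other neighbors are higher.

Take an optimal coloring of $G-x$. We may assume that no neighbor of $z$ other
than $y$ has the color of $z$. Otherwise, recolor each of $y$ and $z$ with a
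color from its list that is missing on its at most two neighbors outside
$\{x,y,z\}$. This destroys a monochromatic edge at $z$, and afterwards only $yz$
can be a monochromatic edge at $y$ or $z$. So we again have an optimal coloring,
now with the required property.

Let $c$ be the color of $z$. By Lemma \ref{vertex}, $c\in L(x)$, exactly one
other neighbor $u$ of $x$ has color $c$, and $u$ is higher than $x$. There are
two cases.

\begin{itemize}
\item \emph{No neighbor of $u$ other than $z$ has color $c$.} Shift from $z$ to
$x$. We obtain a coloring of $G-z$ whose only new monochromatic edge is $xu$.
Thus $h(z)\le h(x)+1$. This is impossible, since $h(x)<h(y)<h(z)$ are integers.

\item \emph{Some neighbor $w\ne z$ of $u$ has color $c$.} Then $u\ne y$, or else
$y$ would have two neighbors of its own color. Hence $y$ does not have color $c$,
and $z$ is not saturated. Shift from $u$ to $x$. We obtain a coloring of $G-u$ in
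which the monochromatic edge $uw$ is replaced by $xz$. Thus $h(u)\le h(x)$,
although $u$ is higher than $x$. \qedhere
\end{itemize}
\end{proof}

Let $s(v)$ be the number of special faces with base $v$. These faces are
edge-disjoint, so they contain $2s(v)$ higher neighbors of $v$. If $s(v)\ge 1$,
then Lemma \ref{triangle} gives $2s(v)+7-d(v)\le d(v)$. Consequently,
\begin{equation}\label{few}
s(v)=0\qquad\text{or}\qquad 1\le s(v)\le d(v)-4.
\end{equation}

\subsection{Discharging procedure}

The weights are moved by two rules.

\begin{itemize}
\item[(R1)] Each $3$-face and each plain edge divides its weight equally among
those of its vertices that have the greatest height.
\item[(R2)] If $[xyz]$ is a $3$-face with $h(x)<h(y)<h(z)$ and $d(y)=4$, then $y$
takes $\frac12$ from $z$ when $d(z)\ge 5$, and from $x$ when $d(z)\le 4$.
\end{itemize}

After this, only vertices carry weight. The \emph{gain} of a vertex at an
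incident $3$-face is what it receives minus what it sends when the rules are
applied to that face. The following can be read off from the rules.

\begin{observation}\label{gain}
Let $f=[vpq]$ be a $3$-face with $h(p)\le h(q)$. The gain of $v$ at $f$ is
\begin{itemize}
\item[\textup{(a)}] $1$ for $d(v)\le 4$, and at least $\frac12$ for $d(v)\ge 5$,
if $h(q)<h(v)$;
\item[\textup{(b)}] $\frac12$, if $h(p)<h(v)=h(q)$;
\item[\textup{(c)}] $\frac12$ for $d(v)=4$, and $0$ otherwise, if
$h(p)<h(v)<h(q)$;
\item[\textup{(d)}] at least $-\frac12$ if $f$ is special with base $v$, and
nonnegative in all other cases.
\end{itemize}
\end{observation}

We now check that $\omega^*(v)\ge 0$ for every $k$-vertex $v$.

\medskip\noindent
\textbf{Case} $k=3$. Here $\omega(v)=-2$, and all neighbors of $v$ are lower by
Lemma \ref{vertex}. If $v$ lies on no $3$-face, its edges give it at least
$3\cdot\frac34>2$. Otherwise $v$ gains $1$ at its $3$-face, and its third edge
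gives it $1$ by Observation \ref{faces}(b).

\medskip\noindent
\textbf{Case} $k=4$. Here $\omega(v)=-1$, and no gain of $v$ is negative, since
$s(v)=0$ by \eqref{few}. A plain edge to a lower neighbor gives $v$ at least
$\frac34$. By Observation \ref{gain}(a)--(c), at each incident $3$-face $v$ gains
$\frac12$ for every lower neighbor on that face. Lemma \ref{vertex} provides two
lower neighbors, so $\omega^*(v)\ge -1+2\cdot\frac12=0$.

\medskip\noindent
\textbf{Case} $k=5$. Here $\omega(v)=0$, and $s(v)\le 1$ by \eqref{few}. We may
assume that $s(v)=1$, as otherwise no gain of $v$ is negative. Then $v$ loses at
most $\frac12$ at its special face, and it suffices to recover $\frac12$
elsewhere. Let $v_1,v_2,v_3$ be the neighbors of $v$ outside that face. At least
one of them is lower than $v$, by Lemma \ref{vertex}, and at most one is higher,
by Lemma \ref{triangle}.

If all three edges $vv_i$ are plain, then an edge to a lower neighbor gives $v$
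at least $\frac34$. Otherwise we may assume that $[vv_1v_2]$ is a $3$-face, and
then $vv_3$ has weight $1$ by Observation \ref{faces}(b). If $v_3$ is not higher
than $v$, this edge gives $v$ at least $\frac12$. If $v_3$ is higher, then
neither of $v_1,v_2$ is higher and one of them is lower. In that case $v$ gains
at least $\frac12$ at $[vv_1v_2]$, by Observation \ref{gain}(a) or (b).

\medskip\noindent
\textbf{Case} $k\ge 6$. By Observation \ref{gain}(d) and \eqref{few},
\[
\omega^*(v)\ge k-5-\frac{k-4}{2}=\frac{k-6}{2}\ge 0.
\]

The total weight is thus nonnegative. This contradicts \eqref{total} and proves
Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{CR} M. Chen and A. Raspaud, On $(3,1)^*$-choosability of planar graphs
without adjacent short cycles, \emph{Discrete Appl. Math.} 162 (2014), 159--166;
arXiv:1302.2599.

\bibitem{CCW} L. Cowen, R. Cowen and D. Woodall, Defective colorings of graphs in
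surfaces: partitions into subgraphs of bounded valency, \emph{J. Graph Theory} 10
(1986), 187--195.

\bibitem{CK} W. Cushing and H. A. Kierstead, Planar graphs are 1-relaxed,
4-choosable, \emph{European J. Combin.} 31 (2010), 1385--1397.

\bibitem{DX} W. Dong and B. Xu, A note on list improper coloring of plane graphs,
\emph{Discrete Appl. Math.} 157 (2009), 433--436.

\bibitem{EH} N. Eaton and T. Hull, Defective list colorings of planar graphs,
\emph{Bull. Inst. Combin. Appl.} 25 (1999), 79--87.

\bibitem{HW} K. Hendrey and D. R. Wood, Defective and clustered choosability of
sparse graphs, \emph{Combin. Probab. Comput.} 28 (2019), 791--810;
arXiv:1806.07040.

\bibitem{KY} M. Kopreski and G. Yu, Maximum average degree and relaxed coloring,
\emph{Discrete Math.} 340 (2017), 2528--2530; arXiv:1806.07021.

\bibitem{LSWZ} K.-W. Lih, Z. Song, W. Wang and K. Zhang, A note on list improper
coloring planar graphs, \emph{Appl. Math. Lett.} 14 (2001), 269--273.

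\bibitem{L} L. Lov\'asz, On decomposition of graphs, \emph{Studia Sci. Math.
Hungar.} 1 (1966), 237--238.

\bibitem{S} R. \v{S}krekovski, List improper colourings of planar graphs,
\emph{Combin. Probab. Comput.} 8 (1999), 293--299.

\bibitem{WX} Y. Wang and L. Xu, Improper choosability of planar graphs without
4-cycles, \emph{SIAM J. Discrete Math.} 27 (2013), no.~4.

\bibitem{XZ} B. Xu and H. Zhang, Every toroidal graph without adjacent triangles
is $(4,1)^*$-choosable, \emph{Discrete Appl. Math.} 155 (2007), 74--78.

\end{thebibliography}

\end{document}
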